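\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Jc}{\mathcal J}
\newcommand{\pf}{\mathfrak p}
\newcommand{\cc}{\mathsf c}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Li}{Li}

\title[Hilbert irreducibility on CM abelian varieties]{Hilbert irreducibility on abelian varieties with complex multiplication and the large sieve}
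\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a geometrically simple abelian variety with complex multiplication over a number field. If a group of rational points contains two points independent over the endomorphism ring, we show that its elements that lift to a given ramified cover have density zero, with a power saving. Over $\Q$, we also obtain density zero in rank one, for Galois covers without \'etale subcovers. The results are unconditional, and the rank required does not grow with the dimension. They apply for instance to the Jacobians of the curves $y^2=x^\ell+b$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Covers of abelian varieties and their fibres}

Let $A$ be an abelian variety of dimension $d$ over a number field $K$. A \emph{cover} is a finite surjective morphism $\pi:Y\to A$ with $Y$ normal and geometrically integral. We say that it is:
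\begin{enumerate}
\item \emph{ramified} if it is not \'etale;
\item \emph{fully ramified} if, over $\overline K$, it factors through no \'etale cover of $A$ of degree $>1$;
\item a \emph{$G$-cover} if the finite group $G$ acts faithfully on $Y$ over $K$, with quotient $A$.
\end{enumerate}
For a $G$-cover and a point $Q\in A(K)$ outside the branch locus, the Galois group of the fibre $\pi^{-1}(Q)$ is a subgroup of $G$, defined up to conjugacy. We call $Q$ \emph{generic} if it lies outside the branch locus and this subgroup is $G$.

\subsection{The density problem}

Let $\Gamma\le A(K)$ be a Zariski-dense subgroup. Fix a N\'eron--Tate height $\hat h$ attached to an ample symmetric class, and let $\Gamma(B)=\{Q\in\Gamma:\hat h(Q)\le B\}$. The quantitative form of Hilbert's irreducibility theorem on $A$ asks whether
\begin{equation}\label{eq:density}
\frac{|\Gamma(B)\cap\pi(Y(K))|}{|\Gamma(B)|}\to0\qquad(B\to+\infty)
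\end{equation}
for every ramified cover. Isogenies show that ramification is needed.

\subsubsection{Earlier work}

The analogue of Hilbert's theorem for abelian varieties was raised by Serre \cite[\S5.4]{Ser97}. After work of Zannier \cite{Zan10}, a qualitative form was proved by Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}: some coset of finite index in $\Gamma$ avoids $\pi(Y(K))$. This bounds the upper density in \eqref{eq:density} by a number smaller than $1$.

For $d=1$, \eqref{eq:density} follows from the Mordell conjecture, proved by Faltings. For linear groups there are density results of Bary-Soroker and Garzoni \cite{BG23}, and for tori of Bary-Soroker, Garzoni and Matei \cite{BGM}, the latter under the generalized Riemann hypothesis. When $A$ is simple of dimension $d\ge2$, \eqref{eq:density} would follow from the Bombieri--Lang conjecture. We know of no such $A$ for which an unconditional proof, valid for all ramified covers, has been published.

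\subsubsection{Results}

Throughout, \emph{$A$ is geometrically simple with complex multiplication}: the algebra $F=\End(A_{\overline K})\otimes\Q$ is a CM field of degree $2d$. The endomorphisms need not be defined over $K$.

\begin{theorem}\label{thm:two}
Assume that $\Gamma$ contains two points that are linearly independent over $\End(A_{\overline K})$. There exists $\delta>0$ such that:
\begin{enumerate}
\item\label{it:generic} For every fully ramified $G$-cover, all but $O(B^{-\delta}|\Gamma(B)|)$ points of $\Gamma(B)$ are generic.
\item\label{it:lift} For every ramified cover, $|\Gamma(B)\cap\pi(Y(K))|\ll B^{-\delta}|\Gamma(B)|$.
\end{enumerate}
Here $\delta$ and the implied constants are allowed to depend on $A$, $\Gamma$, $\hat h$ and the cover.
\end{theorem}

A different argument handles rank one over $\Q$:

\begin{theorem}\label{thm:one}
Let $K=\Q$, and let $P_0,P\in A(\Q)$ with $P$ of infinite order. For every fully ramified $G$-cover, the integers $n$ such that $P_0+nP$ is generic have density $1$.
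\end{theorem}

\begin{corollary}\label{cor:Q}
Let $K=\Q$, and assume that $\End_\Q(A)=\Z$ and that $A(\Q)$ is infinite. For every fully ramified $G$-cover, the generic points have density $1$ in $A(\Q)$, ordered by height. In particular, \eqref{eq:density} holds for $\Gamma=A(\Q)$ and every ramified double cover.
\end{corollary}

\begin{remarks}~
\begin{enumerate}
\item Corollary \ref{cor:Q} applies to the Jacobian of $y^2=x^\ell+b$, for $\ell$ an odd prime, as soon as it has positive rank (see Section \ref{sec:examples}).
\item We do not settle \eqref{eq:density} in general. Both proofs need complex multiplication. When $\Gamma$ spans a single line over $F$, we treat only the situation of Theorem \ref{thm:one}, and we give no rate.
\end{enumerate}
\end{remarks}

\subsection{Strategy}

A point is generic if every conjugacy class of $G$ occurs as the Frobenius class of one of its reductions. We therefore sieve $\Gamma$ by these classes. The difficulty is that $\Gamma$ reduces modulo $\pf$ to a subgroup $\Gamma_\pf\le A(\F_\pf)$ that may be small.

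Frobenius classes equidistribute on $\Gamma_\pf$ once $|\Gamma_\pf|$ exceeds $\Nm\pf^{d/2}$ by a power. In rank $r$, the usual height argument (as in \cite{GM86}) gives only about $\Nm\pf^{r/(r+2)}$. For Theorem \ref{thm:two}, we observe that at many split primes, $\Gamma_\pf$ has small index in the $\End(A)$-module it generates. That module is the reduction of a group of rank at least $4d$, and a determinant shows that it is large enough.

In rank one, this argument stops exactly at the exponent $d/2$. For Theorem \ref{thm:one}, we turn to supersingular primes, where $P_0+nP$ depends only on $n$ modulo $p+1$. We show that almost every $n$ is congruent, modulo such a period, to an index $a\le(\log p)^{1/3}$ whose fibre has a prescribed Frobenius class at $p$. These fibres have small discriminants, so that Chebotarev's theorem applies to them unconditionally.

\subsubsection{Technical tools}

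The first proof uses:
\begin{itemize}
\item Generic vanishing on complex abelian varieties \cite{KW15,Sch15}. Its use for character sums is developed by Forey, Fres\'an and Kowalski \cite{FFK}.
\item A determinant in the manner of Bombieri--Pila \cite{BP89}, and a resultant argument as in Ekedahl's sieve \cite{Eke91}.
\item The dual form of the large sieve, as in \cite{Kow08}.
\end{itemize}
The second uses the theorem of \cite{CDJLZ} and the Chebotarev theorem of Thorner and Zaman \cite{TZ19}. Replacing an index by a small one modulo a shifted prime appears in work of Luca, Ouaknine and Worrell on the Skolem problem \cite{LOW21}. J\"arviniemi and Ter\"av\"ainen \cite{JT23} use a second moment to cover the integers by classes to such moduli.

\subsection{Organization of the paper}

Section \ref{sec:cosets} treats Frobenius classes on cosets in $A(\F_\pf)$, and Section \ref{sec:reductions} bounds $|\Gamma_\pf|$ from below. Theorems \ref{thm:two} and \ref{thm:one} are proved in Sections \ref{sec:sieve} and \ref{sec:one}. Section \ref{sec:examples} contains the proof of Corollary \ref{cor:Q} and examples.

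\section{Frobenius classes on cosets}\label{sec:cosets}

In this section, $\pi:Y\to A$ is a fully ramified $G$-cover.

\subsection{Integral models}

Embed $A$ in a projective space, and let $U\subset A$ be the complement of a hypersurface section containing the branch locus. Outside a finite set $S$ of primes, $A$ extends to an abelian scheme in the same projective space, $\pi$ is a $G$-torsor over $U$, and $U$ is the complement of a relative normal crossings divisor in a smooth proper scheme.

For $\pf\notin S$ and a conjugacy class $C\subset G$, let
\[\Omega_\pf(C)=\{u\in U(\F_\pf):\Frob_u\in C\}.\]
No proper subgroup of a finite group meets every conjugacy class. Hence:

\begin{lemma}\label{lem:jordan}
Let $Q\in A(K)$. If for every $C$ there is a prime $\pf\notin S$ with $Q\bmod\pf\in\Omega_\pf(C)$, then $Q$ is generic.
\end{lemma}

\subsection{Equidistribution}

\begin{proposition}\label{prop:cosets}
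For all but finitely many primes $\pf$, of norm $q$, and for every coset $W$ of a subgroup of $A(\F_\pf)$,
\[\frac{|W\cap\Omega_\pf(C)|}{|W|}=\frac{|C|}{|G|}+O\left(\frac{q^{d/2}}{|W|}+q^{-1/2}\right).\]
The implied constant depends only on $\pi$ and $U$.
\end{proposition}

\begin{proof}
For $\theta$ an irreducible character of $G$ and $\chi$ a character of $A(\F_\pf)$, let
\[S(\theta,\chi)=\sum_{u\in U(\F_\pf)}\theta(\Frob_u)\chi(u).\]
We claim that:
\begin{enumerate}
\item[(a)] $S(\theta,\chi)\ll q^{d-1/2}$, unless $\theta$ and $\chi$ are both trivial;
\item[(b)] $S(\theta,\chi)\ll q^{d/2}$ for all but $O(1)$ characters $\chi$.
\end{enumerate}

We first work over $\C$. Let $\Fc_\theta$ be the local system on $U$ given by $\theta$, and let $\Lc$ be a rank one local system on $A$. The dimensions of the groups $H^i_c(U,\Fc_\theta\otimes\Lc)$ are bounded independently of $\Lc$. The group of degree $2d$ vanishes unless $\Fc_\theta\otimes\Lc$ is trivial. In that case $\Fc_\theta$ extends to $A$, so $\theta$ is trivial by full ramification, and then $\Lc$ is trivial.

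For a perverse sheaf $\mathcal M$ on $A$, the $\Lc$ such that $H^i(A,\mathcal M\otimes\Lc)\ne0$ for some $i\neq0$ lie in finitely many translates of the groups of rank one local systems on quotients $A/A_1$, with $A_1$ a nonzero abelian subvariety (\cite{KW15}, \cite[\S7]{Sch15}). Since $A$ is simple, there are finitely many such $\Lc$. The inclusion $j:U\to A$ is affine, so $j_!\Fc_\theta[d]$ is perverse. Thus, for all but finitely many $\Lc$, we have $H^i_c(U,\Fc_\theta\otimes\Lc)=0$ whenever $i\ne d$.

We now fix $\overline\Q_\ell\cong\C$ and take $\pf\notin S$ not above $\ell$. The Lang isogeny attaches to the characters $\chi$ rank one sheaves $\Lc_\chi$ of finite order on $A_{\F_\pf}$, pairwise non-isomorphic over $\overline\F_\pf$. They lift to the abelian scheme over the strict henselization at $\pf$. The lifts remain distinct on the geometric generic fibre, because specialization is surjective on fundamental groups. The lift of $\Fc_\theta\otimes\Lc_\chi$ is tame along the boundary, the generic characteristic being zero. So its compactly supported cohomology groups have the same dimensions on both fibres \cite[4.7.1]{Kat80}. The trace formula and Deligne's bound $q^{i/2}$ for the eigenvalues on $H^i_c$ \cite{Del80} give (a) and (b).

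Let $W=u_0+H$. Summing over the $|A(\F_\pf)|/|H|$ characters trivial on $H$, we get
\begin{align*}
\frac1{|W|}\sum_{u\in W\cap U}\theta(\Frob_u)&=\frac1{|A(\F_\pf)|}\sum_{\chi|_H=1}\overline{\chi(u_0)}S(\theta,\chi)\\
&=1_{\theta=1}+O\left(q^{-1/2}+\frac{q^{d/2}}{|W|}\right).
\end{align*}
It remains to expand the indicator function of $C$ in characters.
\end{proof}

\section{Reductions of groups of rational points}\label{sec:reductions}

For a subgroup $\Lambda\le A(K)$ and $\pf\notin S$, we write $\Lambda_\pf$ for its image in $A(\F_\pf)$. We let $n_\pf=|A(\F_\pf)|$.

\subsection{A determinant}

\begin{lemma}\label{lem:det}
If $\Lambda\le A(K)$ is free of rank $s\ge1$, then for $M\ge1$,
\[\sum_{\pf\notin S,\ |\Lambda_\pf|\le M}\log\Nm\pf\ll_\Lambda M^{1/d+2/s}.\]
\end{lemma}

\begin{proof}
The forms of degree $D$, restricted to $A$, span a space of dimension $T\asymp D^d$, with a basis of monomials $m_1,\dots,m_T$. Choose $D\ll M^{1/d}$ with $T\ge2M$.

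By Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Phi86} and the simplicity of $A$, if $\Sigma\ni0$ is finite and a nonzero element of this space vanishes on all sums of $d$ elements of $\Sigma$, then $|\Sigma|\ll D^d$. Take for $\Sigma$ a box in $\Lambda\cong\Z^s$ whose side is a large constant times $D^{d/s}$. We obtain points $Q_1,\dots,Q_T\in\Lambda$, of logarithmic height $h(Q_j)\ll D^{2d/s}$, such that
\[\Delta=\det\big(m_i(Q_j)\big)\neq0\]
for any choice of homogeneous coordinates.

For a place $v$, consider $|\Delta|_v\prod_j\|Q_j\|_v^{-D}$, where $\|\cdot\|_v$ is the maximum norm. This is independent of the choice of coordinates. It is at most $1$ if $v$ is finite, and at most $(T!)^{[K_v:\mathbb R]}$ otherwise. If $|\Lambda_\pf|\le M$, the matrix formed with $\pf$-primitive coordinates has rank at most $M$ modulo $\pf$, so the quantity is at most $\Nm\pf^{-T/2}$. The product formula yields
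\[\frac T2\sum_{|\Lambda_\pf|\le M}\log\Nm\pf\ll T\log T+D\sum_jh(Q_j)\ll TD^{1+2d/s}.\qedhere\]
\end{proof}

\subsection{Common divisors of polynomial values}

Below, $\Nm(a,b)$ is the norm of the ideal generated by $a,b\in\Oc_K$, with $\Nm(0,0)=+\infty$.

\begin{lemma}\label{lem:gcd}
Let $f\in\Oc_K[t_1,\dots,t_k]$ be nonconstant, and let $\varepsilon,\kappa>0$. There exists $c>0$ such that
\[\big|\{t\in\Z^k:\|t\|\le X,\ \Nm(f(t),g(t))>X^\varepsilon\}\big|\ll X^{k-c}\]
when $g\in\Oc_K[t_1,\dots,t_k]$ is fixed and coprime to $f$ over $K$, and also uniformly when $g$ is an integer with $1\le g\le X^\kappa$.
\end{lemma}

\begin{proof}
After a change of variables in $\mathrm{GL}_k(\Z)$, $f$ has degree $e\ge1$ in $t_k$ with constant leading coefficient $a_0$. The ideal $(f,g)$ contains a nonzero polynomial $R(t_1,\dots,t_{k-1})$; in the second case, take $R=g$. The points where $R$ vanishes contribute $O(X^{k-1})$.

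Fix $t_1,\dots,t_{k-1}$ with $R\ne0$. Then $(f(t),g(t))$ is one of the $X^{o(1)}$ ideals dividing $R$. Let $\mathfrak q$ be one of these, of norm $>X^\varepsilon$. If $\mathfrak q$ divides $f(t)$ for $e+1$ distinct values $u_0,\dots,u_e$ of $t_k$, then $\mathfrak q$ divides $a_0\prod_{i<j}(u_i-u_j)$ by Lagrange interpolation. Hence $\max|u_i-u_j|\gg X^{2c}$ for some $c\in(0,1/2)$ depending only on $\varepsilon$, $e$ and $K$. So each $\mathfrak q$ accounts for $O(X^{1-2c})$ values of $t_k$.
\end{proof}

\subsection{Split primes}

We assume here that $K$ is Galois over $\Q$, of degree $k$, that it contains the conjugates of $F$, and that $A$ is $K$-isogenous to a variety with an action of $\Oc_F$ defined over $K$. This holds after a finite extension.

\begin{proposition}\label{prop:primes}
Let $\Gamma$ be as in Theorem \ref{thm:two}. There exists $c>0$ such that, for $x$ large, there is a set $\Pc$ of $\gg x/\log x$ primes, with norms in $(x/2,x]$, satisfying:
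\begin{enumerate}
\item\label{it:large} $|\Gamma_\pf|\ge x^{0.58d}$ for every $\pf\in\Pc$.
\item\label{it:coprime} For every $\pf'\in\Pc$, we have $\gcd(n_\pf,n_{\pf'})\le x^{0.01}$ for all but $O(x^{1-c})$ primes $\pf\in\Pc$.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying an isogeny preserves $n_\pf$ and cannot increase $|\Gamma_\pf|$, so we may assume that $\End_K(A)=\Oc_F$. Let $\Phi\subset\operatorname{Hom}(F,K)$ be the CM type. For $\sigma\in\operatorname{Hom}(F,K)$, put
\[\Psi_\sigma=\{\gamma\in\Gal(K/\Q):\gamma^{-1}\sigma\in\Phi\}.\]
Since $A$ is geometrically simple, $\Phi$ is primitive, which means that the nonempty sets $\Psi_\sigma$ are pairwise distinct \cite[\S8.2]{Shi98}. By the theory of complex multiplication \cite[\S7]{ST68}, there is a modulus $\mathfrak f$ with the following property. If $\pf=(\alpha)$ is prime and $\alpha\equiv1\pmod{\mathfrak f}$, the Frobenius endomorphism at $\pf$ is the element $\varpi_\pf\in\Oc_F$ given by
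\[\sigma(\varpi_\pf)=\prod_{\gamma\in\Psi_\sigma}\gamma(\alpha)\qquad(\sigma\in\operatorname{Hom}(F,K)).\]

By the prime ideal theorem for ray classes, there are $\gg x/\log x$ such primes with norm in $(x/2,x]$. By the unit theorem, we can choose $\alpha$ so that its coordinates $t\in\Z^k$ in an integral basis satisfy $\|t\|\ll x^{1/k}$. The $\gamma(\alpha)$ are independent linear forms in $t$. Hence the polynomials
\[f_\sigma(t)=\prod_{\gamma\in\Psi_\sigma}\gamma(\alpha)-1\]
are irreducible and pairwise coprime. As $n_\pf=\prod_\sigma f_\sigma(t)$, the second case of Lemma \ref{lem:gcd} gives \eqref{it:coprime}.

Let $J_\pf$ be the index of the image of $\Z$ in $\Oc_F/(\varpi_\pf-1)$. Then $J_\pf=n_\pf/e_\pf$, where $e_\pf$ is the least positive integer divisible by $\varpi_\pf-1$. In $\Oc_K$, the integer $e_\pf$ is divisible by every $f_\sigma(t)$. A product of ideals divides their least common multiple times the product of their pairwise greatest common divisors. Therefore
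\[J_\pf\Oc_K\quad\text{divides}\quad\prod_{\sigma\ne\tau}\big(f_\sigma(t),f_\tau(t)\big).\]
By the first case of Lemma \ref{lem:gcd}, we have $J_\pf\le x^{0.01}$ for all but $O(x^{1-c})$ of our primes.

Let $P_1,P_2\in\Gamma$ be independent over $\Oc_F$, and let $\Lambda=\Oc_FP_1+\Oc_FP_2$, a free group of rank $4d$. By Lemma \ref{lem:det}, $|\Lambda_\pf|>x^{0.6d}$ for all but $O(x^{0.9})$ primes. The ring $\Oc_F$ acts on $A(\F_\pf)$ through $\Oc_F/(\varpi_\pf-1)$, so that
\[|\Lambda_\pf|\le J_\pf^2\,|\Gamma_\pf|.\]
Discarding the two exceptional sets gives \eqref{it:large}.
\end{proof}

\section{The large sieve with two independent points}\label{sec:sieve}

\subsection{Proof of Theorem \ref{thm:two}\,\eqref{it:generic}}

A point that is generic over a finite extension of $K$ is generic over $K$. So we may enlarge $K$ and take $\Pc$ as in Proposition \ref{prop:primes}, with $x=B^{1/(8dr)}$ and $r$ the rank of $\Gamma$. Fix a class $C$. For $\pf\in\Pc$ and $Q\in\Gamma$, let
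\[\xi_\pf(Q)=1_{\Omega_\pf(C)}(Q\bmod\pf)-\frac{|C|}{|G|}.\]

Let $\pf,\pf'\in\Pc$ with $g=\gcd(n_\pf,n_{\pf'})\le x^{0.01}$. The function $\xi_{\pf'}$ is constant on each coset of $n_{\pf'}\Gamma$. Such a coset reduces modulo $\pf$ onto a coset of $n_{\pf'}\Gamma_\pf=g\Gamma_\pf$. Since $\Gamma_\pf$ is generated by $2d$ elements,
\[|g\Gamma_\pf|\ge g^{-2d}|\Gamma_\pf|\ge x^{0.56d}.\]
By Proposition \ref{prop:cosets}, the mean of $\xi_\pf\xi_{\pf'}$ on $\Gamma/n_\pf n_{\pf'}\Gamma$ is $O(x^{-0.06})$. By counting lattice points in an ellipsoid, its mean on $\Gamma(B)$ differs from this by $O((n_\pf n_{\pf'})^rB^{-1/2})=O(B^{-1/4})$.

Bounding the other pairs trivially, we find
\[\frac1{|\Gamma(B)|}\sum_{Q\in\Gamma(B)}\bigg(\frac1{|\Pc|}\sum_{\pf\in\Pc}\xi_\pf(Q)\bigg)^2\ll x^{-0.06}+B^{-1/4}+x^{-c}\log x\ll B^{-\delta}.\]
If no reduction of $Q$ lies in $\Omega_\pf(C)$, the inner mean is $-|C|/|G|$. Such points thus have proportion $O(B^{-\delta})$, and we conclude with Lemma \ref{lem:jordan}.\qed

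\subsection{Proof of Theorem \ref{thm:two}\,\eqref{it:lift}}

Let $\widetilde Y\to A$ be the Galois closure of $\pi$ over $\overline K$, with group $\widetilde G$. Its maximal \'etale subcover is an isogeny $\phi:A'\to A$, and $\widetilde Y\to A'$ is a fully ramified $G$-cover for a normal subgroup $G\le\widetilde G$. We enlarge $K$ so that all this is defined over $K$ and $\phi^{-1}(\Gamma)\subset A'(K)$.

The group $G$ has no fixed point on the sheets of $\pi$. Otherwise, being normal in a transitive group, it would act trivially, and $\pi$ would be \'etale. Hence, if $Q'\in\phi^{-1}(\Gamma)$ is generic, then $\phi(Q')\notin\pi(Y(K))$. We apply part \eqref{it:generic} to $A'$, $\phi^{-1}(\Gamma)$ and $\hat h\circ\phi$.\qed

\section{Rank one and supersingular primes}\label{sec:one}

We now prove Theorem \ref{thm:one}. Fix a conjugacy class $C\subset G$ and an embedding $\overline\Q\subset\C$, and let $\cc$ be complex conjugation.

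\subsection{Periods}

Let $K_1$ be the field of definition of the endomorphisms of $A$. Choose a multiple $w$ of $4$ such that $K_1\cap\Q^{\mathrm{ab}}\subset\Q(\zeta_w)$, and let $K_0=K_1(\zeta_w)$. Then $K_0\cap\Q^{\mathrm{ab}}=\Q(\zeta_w)$. We add to $S$ the primes that ramify in $K_0$. A prime $p\notin S$ is \emph{admissible} if its Frobenius class in $\Gal(K_0/\Q)$ is that of $\cc$. In this case
\[m_p=(p+1)/w\]
is an integer.

\begin{lemma}\label{lem:ss}
If $p$ is admissible, then $p+1$ annihilates $A(\F_p)$.
\end{lemma}

\begin{proof}
For $u\in F$, the conjugate endomorphism ${}^{\cc}u$ acts on the Lie algebra by the complex conjugate matrix. Hence the automorphism $u\mapsto\overline{{}^{\cc}u}$ of $F$ preserves the CM type. By primitivity, ${}^{\cc}u=\bar u$.

Write an arithmetic Frobenius at $p$ as $\tau\cc$, with $\tau$ fixing $K_1$. On the Tate module $V_\ell(A)$, for $\ell\neq p$, the element $\tau$ acts by some $u\in(F\otimes\Q_\ell)^\times$. By the Weil pairing, $u\bar u$ is the value of the cyclotomic character at $\tau$, namely $-p$. Thus $(\tau\cc)^2$ acts by $u\bar u=-p$, and the Frobenius endomorphism of $A_{\F_p}$ has square $-p$.
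\end{proof}

We treat each class of $n$ modulo $w$ separately, changing $P_0$ accordingly. So we may assume that $P\in wA(\Q)$. With $Q_n=P_0+nP$, we then have, for admissible $p$,
\begin{equation}\label{eq:period}
n\equiv a\pmod{m_p}\quad\Longrightarrow\quad Q_n\equiv Q_a\pmod p.
\end{equation}

\subsection{Fibres of small index}

\begin{lemma}\label{lem:fibres}
Let $z>\max S$. There is an infinite arithmetic progression of integers $a\ge1$ for which $Q_a\in U(\Q)$ is generic, and for which the field $L_a$ of its fibre has the following property. There is a set $T_a$ of at most $2^{|G|}$ primes, all larger than $z$, such that $L_a\cap K_0(\zeta_{we})=\Q$ for every integer $e\geq 1$ with no prime factor in $T_a$.
\end{lemma}

\begin{proof}
Let $K'$ be the compositum of the fields of degree at most $|G|$ that are unramified at all primes $>z$. It is a number field by Hermite's theorem.

By \cite[Theorem 1.4]{CDJLZ}, given a fully ramified cover of an abelian variety over a number field, every Zariski-dense group of rational points contains a coset of finite index above which all fibres are integral. We apply this over $K'$ to $\Z P$ and to the translate of $\pi$ by $-P_0$. Since $A$ is simple, only finitely many $Q_a$ lie outside $U$ \cite{Fal91}. We obtain a progression on which $\Gal(L_a/\Q)=G$ and $L_a\cap K'=\Q$.

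Every subfield of $L_a$ other than $\Q$ is then ramified at a prime $>z$. We form $T_a$ by choosing one such prime for each subfield. If $e$ has no prime factor in $T_a$, then $K_0(\zeta_{we})$ is unramified at $T_a$, so it contains none of these subfields.
\end{proof}

Let $D_a$ be the product of the primes $p$ such that $p\in S$ or $Q_a\bmod p\notin U$. The field $L_a$ is unramified outside $D_a$. Evaluating the equation of $A\setminus U$ at $Q_a$ gives
\begin{equation}\label{eq:Da}
\log D_a\ll a^2.
\end{equation}

\subsection{Uniformity in Chebotarev's theorem}

We use the following case of \cite[Theorem 1.4]{TZ19}.

\begin{theorem}[Thorner--Zaman]\label{thm:TZ}
Let $L/\Q$ be Galois with group $\mathcal G$, and let $\mathcal C$ be a conjugacy class. Let $E\subset L$ be a subfield of bounded degree such that $\Gal(L/E)$ is abelian and meets $\mathcal C$. Let $M\ge2$ bound the absolute discriminant of $E$ and the norms of the conductors of the characters of $\Gal(L/E)$. For $X\ge M^{c_1}$, the number of primes $p\le X$ with Frobenius class $\mathcal C$ is
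\[\frac{|\mathcal C|}{|\mathcal G|}\Big(\Li(X)+O\big(\Li(X^\beta)\big)\Big)\Big(1+O\big(e^{-c_2\log X/\log M}+e^{-c_2\sqrt{\log X}}\big)\Big).\]
The term in $\beta$ is present only if the $L$-function of a real character of $\Gal(L/E)$ has an exceptional real zero $\beta$. The constants depend only on the bound for $[E:\Q]$.
\end{theorem}

\subsubsection{Choice of parameters}

As in \cite{Mai81}, we choose a scale without exceptional zeros. By the Landau--Page theorem, for a small absolute $c_0>0$, the $L$-functions of the primitive quadratic characters of conductor at most $M$ have in total at most one real zero above $1-2c_0/\log M$. If there is such a zero $\beta>1-c_0/\log M$, we increase $M$ until $\beta=1-c_0/\log M$. Hence there are arbitrarily large $M$ for which there is no real zero above $1-c_0/\log M$.

We let $M\to+\infty$ through these values, and we define $x,y$ by
\[\log x=(\log M)(\log\log M)^2,\qquad y=M^\eta,\]
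with $\eta>0$ small and fixed. Note that $\log y=(\log x)^{1-o(1)}$. The constant $z$ of Lemma \ref{lem:fibres} will be fixed in terms of $G$ and $K_0$ only. Let $\Jc$ be the set of $a\le(\log x)^{1/3}$ in the progression given by that lemma, so that
\begin{equation}\label{eq:J}
|\Jc|\gg(\log x)^{1/3}.
\end{equation}
For $a\in\Jc$, let $\Pc_a$ be the set of admissible primes $p\in(x,x^2]$ with Frobenius class $C$ in $L_a$. By \eqref{eq:Da}, $\log D_a=o(\log M)$. In particular,
\begin{equation}\label{eq:class}
Q_a\bmod p\in\Omega_p(C)\qquad(p\in\Pc_a).
\end{equation}

\begin{lemma}\label{lem:level}
Fix $s\ge1$, and let $\eta$ be small enough in terms of $s$, $G$ and $K_0$. For $a\in\Jc$, $x\le X\le x^2/2$, and $e\le y^s$ squarefree with no prime factor in $T_a$,
\[\big|\{p\in\Pc_a\cap(X,2X]:e\mid m_p\}\big|=\kappa\,\frac{\varphi(w)}{\varphi(we)}\big(1+O((\log x)^{-10})\big)\int_X^{2X}\frac{dt}{\log t},\]
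where $\kappa>0$ depends only on $C$, $G$ and $K_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fibres}, the field $L=L_aK_0(\zeta_{we})$ has Galois group $G\times\Gal(K_0(\zeta_{we})/\Q)$. The primes to be counted are those whose Frobenius class is the product of $C$ and the class of $\cc$. The size of the latter does not depend on $e$, and $[K_0(\zeta_{we}):K_0]=\varphi(we)/\varphi(w)$. This gives the stated density.

Let $E$ be the subfield of $L_aK_0$ fixed by an element of this class. It has bounded degree, and $L/E$ is the compositum of a cyclic and a cyclotomic extension. The discriminants of the fields $E\subset E'\subset L$ with $[E':E]\le2$, and the norms of the conductors of $L/E$, have logarithms $O(\log(2eD_a))$. So they are at most $M$ if $\eta$ is small.

An exceptional zero $\beta$ is a zero of some $\zeta_{E'}$. By Stark \cite[Lemma 8]{Sta74}, either $1-\beta\gg1/\log M$, or $\beta$ is a zero of the zeta function of a quadratic subfield of $E'$. By our choice of $M$, we have $1-\beta\gg1/\log M$ in both cases. All relative errors in Theorem \ref{thm:TZ} are therefore $O(\exp(-c(\log\log M)^2))$ for some $c>0$.
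\end{proof}

\subsection{Weighted sums over shifted primes}

Common factors of the moduli $m_p$ make the classes in \eqref{eq:period} overlap. To limit this, we give less weight to moduli with many prime factors.

Let $\Rc$ be a random set of primes. It contains every prime $\ell\le\log x$, each prime $\ell\in(\log x,y]$ independently with probability $1/2$, and no other. We set
\[\nu(m)=\mathbb P(m\text{ has no prime factor in }\Rc).\]
This is a multiplicative function. By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\sum_{m\le x^2}\frac{\nu(m)}m\le(\log x)^{1/2+o(1)},\qquad\sum_{m\le x^2}\frac{\nu(m)^2}m\le(\log x)^{1/4+o(1)}.
\end{equation}

\subsubsection{First moment}

\begin{lemma}\label{lem:first}
If $z$ is large enough in terms of $G$ and $K_0$, then uniformly for $a\in\Jc$,
\[\mu_a:=\sum_{p\in\Pc_a}\frac{\nu(m_p)}{m_p}\ge(\log x)^{-1/2-o(1)}.\]
\end{lemma}

\begin{proof}
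Fix $\Rc$ and $X\in[x,x^2/2]$, and let $V=\prod_{\ell\in\Rc}(1-1/\ell)\gg1/\log x$. The function $e\mapsto\varphi(w)/\varphi(we)$ is multiplicative. Its value at a prime $\ell$ is $1/\ell$ or $1/(\ell-1)$, and is at most $1/2$.

We apply the fundamental lemma of the sieve \cite[Chapter 6]{FI10} at level $y^s$, with $s$ a large absolute constant. By Lemma \ref{lem:level}, the remainders add up to $O(X(\log x)^{-9})$. Hence at least $c_3VX/\log X$ primes $p\in\Pc_a\cap(X,2X]$ are such that $m_p$ has no prime factor in $\Rc\setminus T_a$.

Let $\ell\in T_a\cap\Rc$. If one of these primes satisfies $\ell\mid m_p$, then $p=w\ell h-1$, where $h$ has no prime factor in $\Rc\setminus T_a$. Since $z<\ell\le y=X^{o(1)}$, Brun's upper bound sieve shows that there are at most $c_4VX/(z\log X)$ of them.

The positive constants $c_3,c_4$ depend only on $G$ and $K_0$. We take $z>2^{|G|+1}c_4/c_3$. There remain $\gg VX/\log X$ primes for which $m_p$ has no prime factor in $\Rc$. Summing over dyadic ranges and averaging over $\Rc$ gives $\mu_a\gg\E(V)=(\log x)^{-1/2+o(1)}$.
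\end{proof}

\subsubsection{Second moment}

\begin{lemma}\label{lem:second}
With $p,p'$ running over the admissible primes in $(x,x^2]$,
\[\sum_{p,p'}\frac{\nu(m_p)\nu(m_{p'})}{\operatorname{lcm}(m_p,m_{p'})}\le(\log x)^{-3/4+o(1)}.\]
\end{lemma}

\begin{proof}
We first record a consequence of Brun's sieve. Let $1\le b\le x^{10}$. For each prime $3<\ell\le y$ not dividing $b$, remove a random set of at most three classes modulo $\ell$. Suppose that these sets are independent, with expected size at least $\lambda$. Then
\begin{equation}\label{eq:brun}
\sum_{x^{1/3}\le u\le x^2}\frac{\mathbb P(u\text{ is not removed})}u\ll\log x\prod_{3<\ell\le y,\ \ell\nmid b}\Big(1-\frac\lambda\ell\Big)\le(\log x)^{1-\lambda+o(1)}.
\end{equation}
Indeed, we apply the sieve in dyadic ranges to each outcome and take expectations. The primes dividing $b$ cost a factor $(\log\log x)^{O(1)}$.

Write $m_p=gh$ and $m_{p'}=gh'$ with $(h,h')=1$, so that the denominator is $ghh'$. Neither $wgh-1$ nor $wgh'-1$ has a prime factor $\le y$. We denote by $\nu_b(u)$ the value of $\nu$ at the largest divisor of $u$ coprime to $b$.

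\emph{Case $g\le x^{1/2}$.} Fix $g$ and let $b=wg$. We have $h\ge x^{1/3}$ and $\nu(gh)\le\nu(g)\nu_b(h)$. Modulo $\ell\nmid b$, the variable $h$ avoids the nonzero class $(wg)^{-1}$, and the weight $\nu_b(h)$ removes the class $0$ with probability at least $1/2$. By \eqref{eq:brun} with $\lambda=3/2$, the sum over $h$ is at most $\nu(g)(\log x)^{-1/2+o(1)}$. The same holds for $h'$. Summing over $g$ with \eqref{eq:mertens} gives $(\log x)^{1/4-1+o(1)}$.

\emph{Case $g>x^{1/2}$ and $h\ne h'$.} Fix $h,h'$ and let $b=whh'|h-h'|$. We have $\nu(gh)\nu(gh')\le\nu(h)\nu(h')\nu_b(g)^2$. Modulo $\ell\nmid b$, the variable $g$ avoids two nonzero classes, and the weight $\nu_b(g)^2$ removes the class $0$ with probability at least $3/4$. By \eqref{eq:brun} with $\lambda=11/4$, the sum over $g$ is at most $\nu(h)\nu(h')(\log x)^{-7/4+o(1)}$. Summing over $h,h'$ with \eqref{eq:mertens} gives $(\log x)^{1-7/4+o(1)}$.

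\emph{Case $h=h'=1$.} We apply \eqref{eq:brun} to $g$, with $b=w$ and $\lambda=7/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

For $a\in\Jc$, consider the periodic function
\[Z_a(n)=\frac1{\mu_a}\sum_{p\in\Pc_a}\nu(m_p)\,1_{n\equiv a\ (\mathrm{mod}\ m_p)}.\]
We now write $\E$ for the mean over $n\in\Z$. Then $\E(Z_a)=1$, and Lemmas \ref{lem:first} and \ref{lem:second} give
\[\E(Z_a^2)\le(\log x)^{1/4+o(1)}.\]

Let $a\ne a'$ in $\Jc$. A modulus of nonzero weight has no prime factor $\le\log x$, while $0<|a-a'|<\log x$. So two classes $a\bmod m_p$ and $a'\bmod m_{p'}$ of nonzero weight are disjoint, unless their moduli are coprime. It follows that $\E(Z_aZ_{a'})\le1$.

The sum $\sum_aZ_a$ thus has mean $|\Jc|$ and variance at most $|\Jc|(\log x)^{1/4+o(1)}$. By Chebyshev's inequality and \eqref{eq:J}, it vanishes on a set of density at most $(\log x)^{-1/12+o(1)}$.

For every other $n$, there are $a\in\Jc$ and $p\in\Pc_a$ with $n\equiv a\pmod{m_p}$. Then $Q_n\bmod p\in\Omega_p(C)$, by \eqref{eq:period} and \eqref{eq:class}. Since $x$ can be taken arbitrarily large, the $n$ for which no reduction of $Q_n$ lies in $\Omega_p(C)$ have density $0$. This holds for each class $C$, and Lemma \ref{lem:jordan} completes the proof.\qed

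\section{Examples}\label{sec:examples}

\subsection{Proof of Corollary \ref{cor:Q}}

If $A(\Q)$ has rank one, we apply Theorem \ref{thm:one} with $P$ a generator modulo torsion and $P_0$ running over the torsion points.

Otherwise, let $P_1,P_2\in A(\Q)$ be independent over $\Z$. Suppose that $P_2=uP_1$ in $A(\overline\Q)\otimes\Q$ for some $u\in F$. This $u$ is unique, hence Galois-invariant, hence rational because $\End_\Q(A)=\Z$. This is a contradiction, so Theorem \ref{thm:two} applies.

Finally, a ramified double cover is a fully ramified $\Z/2\Z$-cover.\qed

\subsection{Hyperelliptic Jacobians}

Let $\ell\ge5$ be prime and let $b\in\Q^\times$. Let $\mathcal X$ be the smooth projective model of $y^2=x^\ell+b$, of genus $d=(\ell-1)/2$. Its Jacobian $J$ has complex multiplication by $\Q(\zeta_\ell)$, with the primitive type $\{1,\dots,d\}$. The Galois action on the endomorphisms is the cyclotomic one, so $\End_\Q(J)=\Z$. Outside a proper closed subset, a point $Q\in J$ is the class of $D_Q-d\cdot\infty$ for a unique effective divisor $D_Q$.

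\begin{proposition}
Assume that $J(\Q)$ is infinite, and let $f\in\Q(J)^\times$ be a function whose divisor has a component of odd multiplicity. For a set of $Q\in J(\Q)$ of density $1$:
\begin{enumerate}
\item $f(Q)$ is not a square in $\Q$.
\item $D_Q$ is a closed point of degree $d$ with Galois group $\mathfrak S_d$.
\end{enumerate}
If the rank is at least $2$, the exceptions of height at most $B$ have proportion $O(B^{-\delta})$ for some $\delta>0$.
\end{proposition}

\begin{proof}
For the first assertion, we use the ramified double cover defined by $\sqrt f$. For the second, we use the normalization of $J$ in the function field of $\mathcal X^d$, which is an $\mathfrak S_d$-cover. The map $\operatorname{Sym}^d\mathcal X\to J$ is an isomorphism near a general divisor with a double point, since such a divisor is nonspecial. So some inertia group contains a transposition, and the cover is fully ramified. We conclude as in the proof of Corollary \ref{cor:Q}.
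\end{proof}

\end{document}
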